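\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title[Adjacent vertex distinguishing edge colourings]
{Adjacent vertex distinguishing edge colourings: a short proof with fewer colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge colouring is \emph{adjacent vertex distinguishing} if it is proper and the two ends of each edge are incident with different sets of colours.
Joret and Lochet (2020) used entropy compression to show that $\Delta+19$ colours suffice for every graph with no isolated edge and sufficiently large maximum degree $\Delta$.
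We give a short proof of their theorem, which moreover needs only $\Delta+11$ colours.
It consists of one application of the Local Lemma, the edge colouring theorems of Vizing and K\H{o}nig, and a greedy step.
Replacing the greedy step with a counting argument lowers the bound to $\Delta+7$.
The value conjectured by Zhang, Liu, and Wang (2002) is $\Delta+2$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges but no loops.
The degree of a vertex $u$ in $G$ is written $d_G(u)$.
Two distinct edges are \emph{adjacent} if they have an end in common, and an edge is \emph{isolated} if no edge is adjacent to it.

All our colourings are edge colourings, and a colouring is \emph{proper} if adjacent edges get different colours.
For a proper colouring $c$, we write $S_c(u)$ for the set of colours of the edges at $u$.
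An edge $uv$ is a \emph{conflict} if $S_c(u)=S_c(v)$, which can only happen when $u$ and $v$ have the same degree.
A proper colouring without conflicts is called \emph{adjacent vertex distinguishing}, or an \emph{AVD-colouring}.
The main open problem on these colourings is due to Zhang, Liu, and Wang.

\begin{conjecture}[\cite{ZLW02}]
\label{conj}
If a graph has no isolated edge and its maximum degree is $\Delta\geq 3$, then it admits an AVD-colouring with $\Delta+2$ colours.
\end{conjecture}

Balister, Gy\H{o}ri, Lehel, and Schelp~\cite{BGLS07} settled the bipartite case and the case $\Delta=3$.
Hatami~\cite{H05} was the first to come within an additive constant of the conjecture in general, with a bound of $\Delta+300$ for $\Delta>10^{20}$.
Joret and Lochet~\cite{JL20} then obtained $\Delta+19$ for large $\Delta$, which to our knowledge has not been improved since.
They analyse two randomised algorithms by entropy compression, the first of which has five types of bad events.
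They also report that the same events can be handled with Bernshteyn's Local Cut Lemma~\cite{B17}.

We give a short proof of their theorem, with a smaller constant.

\begin{theorem}
\label{thm:main}
There is a constant $\Delta_0$ for which the following holds.
If $G$ has no isolated edge and its maximum degree is $\Delta\geq\Delta_0$, then $G$ admits an AVD-colouring with at most $\Delta+11$ colours.
\end{theorem}

The outline of the proof is Hatami's, and is also the one followed in~\cite{JL20}.
One contracts certain edges between vertices of small degree, takes a proper colouring, and gives new colours to a subgraph $H$ of bounded degree so as to distinguish the vertices of big degree.
The remaining vertices are dealt with last.
The difficulty lies in finding $H$.
In~\cite{H05,JL20} it is chosen at random.
Since its degrees are bounded, they are not concentrated, and much work goes into repairing the vertices where the choice goes wrong.

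What is new here is that $H$ itself is not chosen at random.
We choose instead a random subgraph $R$ with degrees of order $\Delta^{1/5}$.
This is large enough for all the degrees to be under control.
It is also small enough to ensure that \emph{every} subgraph of $R$ with at least two edges at each big vertex can serve as $H$.
K\H{o}nig's theorem then provides such a subgraph with maximum degree at most $9$, and nothing needs repairing.

Random recolouring has also been used for variants of Conjecture~\ref{conj}.
In particular, Przyby{\l}o~\cite{P15} adapted Hatami's two-stage procedure to distinguish all vertices within a fixed distance, in graphs whose minimum degree is linear in $\Delta$.
For the list version of the problem, see Kwa\'sny and Przyby{\l}o~\cite{KP17}.

Section~\ref{sec:initial} describes the contraction and the colouring we start from.
Big vertices are treated in Section~\ref{sec:big} and small ones in Section~\ref{sec:small}.
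Section~\ref{sec:seven}, which is not needed for Theorem~\ref{thm:main}, shows how to replace $11$ with $7$.

\section{Initial colouring}
\label{sec:initial}

From now on, $G$ is a graph with no isolated edge whose maximum degree $\Delta$ is sufficiently large.
Asymptotic notation refers to $\Delta\to\infty$ and is uniform in $G$.

A vertex of $G$ is \emph{small} if its degree is less than $\Delta/4$, and \emph{big} otherwise.
We write $A$ for the set of small vertices and $B$ for the set of big ones.
Let $M$ be the set of isolated edges of the induced subgraph $G[A]$, and let $F$ be the set of its other edges.
Thus each edge of $F$ is adjacent to another edge of $F$.

Following Hatami~\cite{H05}, we contract every edge of $M$, keeping parallel edges, and call the resulting multigraph $G'$.
Its edge set is $E(G)\setminus M$.
A vertex created by a contraction has degree less than $\Delta$, and all its neighbours are in $B$.
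Hence $G'$ has maximum degree at most $\Delta$, any two of its vertices are joined by at most two edges, and any two vertices of $B$ by at most one.
By Vizing's theorem~\cite{V64}, a multigraph with maximum degree at most $\Delta$ and edge multiplicities at most $2$ has a proper colouring with $\Delta+2$ colours.
We fix such a colouring $c$ of $G'$.

The purpose of the contraction is to take care of the edges of $M$.

\begin{lemma}
\label{lem:uncontract}
Let $k\geq\Delta$.
If $G'$ has a proper colouring with $k$ colours in which no conflict has both ends in $B$, then $G$ has a proper colouring with $k$ colours whose conflicts all lie in $F$.
\end{lemma}

\begin{proof}
The colouring of $G'$ is a proper colouring of $G-M$.
Each edge of $M$ is adjacent to fewer than $\Delta$ edges, so the colouring extends properly to $G$.
The sets of colours at big vertices are unchanged, so no conflict has both ends in $B$.
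An edge between $A$ and $B$ is not a conflict, as its ends have different degrees.
Finally, let $uv\in M$.
The edges adjacent to $uv$ meet at a vertex of $G'$, and thus have distinct colours.
There is at least one such edge, since $G$ has no isolated edge, and its colour appears at exactly one of $u$ and $v$.
\end{proof}

\section{Big vertices}
\label{sec:big}

Throughout this section we work in $G'$, where we construct the colouring required by Lemma~\ref{lem:uncontract}.

\begin{lemma}
\label{lem:big}
The multigraph $G'$ has a proper colouring with $\Delta+11$ colours in which no conflict has both ends in $B$.
\end{lemma}

\subsection{Choosing the edges to recolour}

Call an edge $uv$ \emph{critical} if $u$ and $v$ are big and have the same degree.
In this case no edge is parallel to $uv$, so the other edges at $u$ and the other edges at $v$ form two disjoint sets of the same size.
Since $c$ is proper, we can pair off these two sets in such a way that any two edges with the same colour are paired together; the edges left over are paired arbitrarily.
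Fix one such pairing for each critical edge $uv$.
The \emph{blocks} of $uv$ are these pairs, together with the singleton $\{uv\}$.
So the blocks partition the set of edges meeting $\{u,v\}$, there are at most $\Delta$ of them, and each contains exactly one edge at $u$ and exactly one edge at $v$.

A \emph{forbidden set} is the union of two distinct blocks of the same critical edge.
Let $m:=\lceil\Delta^{1/5}\rceil$.

\begin{lemma}
\label{lem:sparse}
There is a bipartite spanning subgraph $R$ of $G'$ that contains no forbidden set, has maximum degree at most $9m$, and satisfies $d_R(u)\geq 2m$ for all $u\in B$.
\end{lemma}

We postpone the proof and first deduce Lemma~\ref{lem:big}.
We use K\H{o}nig's theorem~\cite{K16}: a bipartite multigraph with maximum degree at most $k$ has a proper colouring with $k$ colours.
The vertex splitting below is the standard way of obtaining balanced colourings of bipartite graphs, a notion due to de Werra~\cite{dW71}.

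\begin{proof}[Proof of Lemma~\ref{lem:big}]
Split each vertex $v$ of $R$ into $\lceil d_R(v)/m\rceil$ copies, and share the edges at $v$ among them so that each copy gets exactly $m$ edges, except possibly one copy that gets fewer.
The resulting multigraph is bipartite, so it has a proper colouring with $m$ colours.
Let $H$ be the spanning subgraph of $R$ formed by one colour class.
Each copy is incident with at most one edge of this class, and with exactly one if its degree is $m$.
Therefore
\[
d_H(v)\leq 9 \quad\text{for all } v\in V(G'),
\qquad
d_H(u)\geq 2 \quad\text{for all } u\in B.
\]
As $H$ is bipartite, we can recolour its edges properly with $9$ new colours.
Keeping the colouring $c$ on all other edges, we get a proper colouring $c'$ of $G'$ with $\Delta+11$ colours.

It remains to check that a critical edge $uv$ is not a conflict of $c'$.
Take two edges of $H$ at $u$.
They lie in distinct blocks of $uv$, and these blocks are not both contained in $H$, because $R$ contains no forbidden set.
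Hence $uv$ has a block $\{e,f\}$ where $e\in E(H)$ is at $u$ and $f\notin E(H)$ is at $v$.
The edge $f$ has kept its colour, so $c(f)\in S_{c'}(v)$.
By the choice of the pairing, the only edge at $u$ that could have had colour $c(f)$ in $c$ is $e$, and $e$ now has a new colour.
Thus $c(f)\notin S_{c'}(u)$.
\end{proof}

\subsection{The sparse subgraph exists}

We need two standard probabilistic tools.

\medskip\noindent
\textbf{Local Lemma.}
\emph{Consider finitely many events, each determined by a prescribed nonempty subset of a family of independent random variables.
Suppose that, for each event $\mathcal{E}$, the probabilities of the events that share a variable with $\mathcal{E}$, including $\mathcal{E}$ itself, sum to at most $1/4$.
Then with positive probability none of the events occurs.}

\medskip\noindent
This is the general form of the lemma~\cite[Lemma~5.1.1]{AS16} with weights $x_{\mathcal{E}}=2\,\Prob(\mathcal{E})$.

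\medskip\noindent
\textbf{Chernoff bound} (see~\cite[Theorem~2.3]{McD98})\textbf{.}
\emph{If $X$ is a sum of independent random variables with values in $[0,2]$, and $\Exp X\leq\mu$, then
$\Prob(|X-\Exp X|>t)\leq 2\exp(-t^2/(6\mu))$ for $0<t\leq\mu$.}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $p:=17m/\Delta=O(\Delta^{-4/5})$.
Put each vertex of $G'$ on one of two sides uniformly at random, and \emph{mark} each edge with probability $p$, all these choices being independent.
Let $R$ consist of the marked edges whose ends are on different sides.
Then $R$ is bipartite.
The expectation of $d_R(v)$ is $p\,d_{G'}(v)/2$, which is at most $17m/2$ for every vertex, and at least $17m/8$ for every big vertex.
So it suffices to avoid the following bad events:
\begin{itemize}
\item for each vertex $v$, the event $\mathcal{D}_v$ that $d_R(v)$ differs from its expectation by more than $m/8$;
\item for each forbidden set $T$, the event $\mathcal{F}_T$ that all edges of $T$ are marked.
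\end{itemize}

The event $\mathcal{D}_v$ is determined by the sides of $v$ and its neighbours and by the marks of the edges at $v$.
So it uses at most $2\Delta+1$ variables, and each variable is used by at most $\Delta+1$ events of this type.
Condition on the side of $v$, which does not change the expectation of $d_R(v)$.
The contributions of the different neighbours of $v$ to $d_R(v)$ are then independent and lie in $[0,2]$.
The Chernoff bound with $\mu=9m$ and $t=m/8$ gives $\Prob(\mathcal{D}_v)\leq e^{-\Omega(m)}$.

The event $\mathcal{F}_T$ uses only the marks of the three or four edges of $T$, and has probability $p^{|T|}$.
Let us count the forbidden sets containing a given edge $g$.
Such a set is specified by a critical edge $uv$ equal or adjacent to $g$ (at most $2\Delta$ choices) and by a block of $uv$ other than the one containing $g$ (at most $\Delta$ choices).
So there are at most $2\Delta^2$ of them.
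The set has size three only if $uv=g$ or the second block is $\{uv\}$, which leaves at most $\Delta+2\Delta$ possibilities.

Consequently, the bad events that use any given variable have total probability at most
\[
(\Delta+1)e^{-\Omega(m)}+2\Delta^2p^4+3\Delta p^3=O(\Delta^{-6/5}).
\]
Each bad event uses at most $2\Delta+1$ variables, so the sums in the Local Lemma are $O(\Delta^{-1/5})$.
They are at most $1/4$ when $\Delta$ is large, and the lemma follows.
\end{proof}

\section{Small vertices}
\label{sec:small}

Only the conflicts in $F$ are left, and these can be removed greedily.
The argument is a cruder form of the last step of~\cite{H05}, made possible by our lower threshold for small vertices.

\begin{lemma}
\label{lem:small}
Let $k\geq\Delta$.
If $G$ has a proper colouring with $k$ colours whose conflicts all lie in $F$, then $G$ has an AVD-colouring with $k$ colours.
\end{lemma}

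\begin{proof}
Among such colourings, take one with the fewest conflicts, and suppose that it has a conflict $f\in F$.
Choose an edge $e\in F$ adjacent to $f$.
We look for a colour for $e$ that keeps the colouring proper and leaves no conflict adjacent to $e$.

Each edge $g$ adjacent to $e$ rules out its own colour.
Changing the colour of $e$ affects the set of colours at only one end of $g$, so $g$ rules out at most one further colour, the one that would make $g$ a conflict.
Both ends of $e$ are small, so fewer than $\Delta/2$ edges are adjacent to $e$, and fewer than $\Delta\leq k$ colours are ruled out.
Give $e$ one of the other colours.

Whether $e$ itself is a conflict does not depend on its colour, and edges disjoint from $e$ are unaffected.
So we have removed the conflict $f$ and created none, a contradiction.
\end{proof}

Theorem~\ref{thm:main} follows by applying Lemmas~\ref{lem:big}, \ref{lem:uncontract}, and~\ref{lem:small} in this order, with $k=\Delta+11$.

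\subsection{Saving four more colours}
\label{sec:seven}

Joret and Lochet~\cite{JL20} allow small vertices to have degree almost $\Delta/2$, by uncolouring two edges whenever a conflict appears.
Their idea combines well with Section~\ref{sec:big}.
We present it as a counting argument in the style of Rosenfeld~\cite{R20} (see also Wanless and Wood~\cite{WW22}).

\begin{theorem}
\label{thm:seven}
Theorem~\ref{thm:main} remains true with $\Delta+7$ in place of $\Delta+11$.
\end{theorem}

\begin{proof}
Now call a vertex small if its degree is less than $17\Delta/36$.
This is below $\Delta/2$, so Section~\ref{sec:initial} is unaffected.
In the proof of Lemma~\ref{lem:sparse}, take $p:=9m/\Delta$.
The expectation of $d_R(v)$ is then at most $9m/2$, and it is still at least $17m/8$ when $v$ is big.
The same proof thus gives a subgraph $R$ with maximum degree at most $5m$, and $H$ needs only $5$ new colours.
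By Lemma~\ref{lem:uncontract}, we obtain a proper colouring $c^*$ of $G$ with $\Delta+7$ colours whose conflicts all lie in $F$.

Uncolour $F$, and keep $c^*$ fixed on all other edges.
In a partial colouring, say that $xy\in F$ is \emph{doomed} if all edges adjacent to $xy$ are coloured, and those at $x$ carry the same set of colours as those at $y$.
For $X\subseteq F$, a colouring of $X$ with our $\Delta+7$ colours is \emph{good} if, together with the fixed colours, it is proper and has no doomed edge.
Restrictions of good colourings are good.
Let $n(X)$ be the number of good colourings of $X$.
Then $n(\emptyset)=1$, since each edge of $F$ is adjacent to another one.
We show by induction on $|X|$ that
\[
n(X)\geq\sqrt{\Delta}\;n(X-e)\qquad\text{for all } e\in X\subseteq F.
\]
This gives a good colouring of $F$, and hence an AVD-colouring of $G$.

Fewer than $17\Delta/18$ edges are adjacent to $e$, so each good colouring of $X-e$ has at least $\Delta/18$ proper extensions to $X$.
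If such an extension is not good, then some edge $f\in F$ adjacent to $e$ is doomed.
Fix $f$, let $u$ be the common end of $e$ and $f$, and count the extensions in which $f$ is doomed.

If $e$ and $f$ are the only edges of $F$ at $u$, then the colour of $e$ is determined by the other colours, so there are at most $n(X-e)$ such extensions.
This case applies to at most two edges $f$, one at each end of $e$.
Otherwise, fix a third edge $g\in F$ at $u$.
We may assume that $g\in X$, as otherwise $f$ cannot be doomed.
The colours of $e$ and $g$ are determined by the other colours, up to exchanging them.
So there are at most $2\,n(X-e-g)\leq 2\,n(X-e)/\sqrt{\Delta}$ such extensions, by induction.
Summing over the fewer than $\Delta$ choices of $f$, we get
\[
n(X)\geq\Bigl(\frac{\Delta}{18}-2-2\sqrt{\Delta}\Bigr)\,n(X-e)\geq\sqrt{\Delta}\;n(X-e).
\qedhere
\]
\end{proof}

\end{document}
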